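\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\htwo}{H^{2|2}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\diag}{\operatorname{diag}}

\title{A sharp tightness criterion for the hierarchical $\htwo$-model
and resistance bounds on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all hierarchical interactions for which the differences of the
horospherical coordinates $u_i$ in the $\htwo$-model are tight, uniformly in
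the volume and in the pinning. This happens if and only if an explicit
sequence of effective resistances is bounded. In that case, the hyperbolic
cosine of the distance between two spins has bounded moments of all orders,
for arbitrary pinning. We also prove moment bounds on every finite graph whose
effective resistances are below an explicit constant. As a consequence, the
vertex-reinforced jump process is transient on every graph in which the
resistances to infinity are uniformly smaller than $1/3$.
\end{abstract}

\section{Introduction}

\subsection{History of the problem}

The $\htwo$-model is a spin model with hyperbolic supersymmetry, proposed by
Zirnbauer \cite{Zir91} as a simplified description of the Anderson transition.
On $\Z^d$, $d\ge3$, Disertori, Spencer, and Zirnbauer \cite{DSZ10} established
an ordered phase by an induction on length scales. Disertori and Spencer
\cite{DS10} established a disordered phase in every dimension. Sabot and
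Tarr\`es \cite{ST15} identified the field $u$ of the model with the random
environment of the vertex-reinforced jump process (VRJP). A representation by
a random Schr\"odinger operator was developed in \cite{STZ17,SZ19}, and
Poudevigne-Auboiron \cite{Pou24} used it to prove monotonicity in the weights.

Disertori, Merkl, and Rolles \cite{DMR22} considered $2^N$ spins whose
interaction $w(l)$ depends only on their hierarchical distance $l$. With
$\beta_l:=2^{2l+1}w(l+2)$, their Theorem 2.1 states that the differences
$u_p-u_q$ are tight, for uniform pinning and for pinning at one point, if
\begin{equation}\label{eq:old}
\sum_{l=0}^\infty\sqrt{\frac{\log\max\{\beta_l,e\}}{\beta_l}}<\infty .
\end{equation}
For $\beta_l\asymp l^\alpha$, this requires $\alpha>2$. The same authors later
studied weights and uniform pinning $\epsilon$ satisfying
\begin{equation}\label{eq:power}
w(l)\ge 8\overline W\,4^{-l}l^\alpha,\qquad
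\epsilon\ge 2\overline W\,2^{-N}(N+1)^\alpha .
\end{equation}
For $\alpha>1$, they bound all exponential moments of $u_i$
\cite[Theorem 3.2]{DMR25}. For $\alpha>3$ and large $\overline W$, they control
$u_i$ jointly with the second horospherical coordinate $s_i$ \cite{DMR24}. That
paper leaves two points open: the range $1<\alpha\le3$, and the transfer of the
joint bounds to larger, non-hierarchical weights.

In the other direction, Wang and Zeng \cite{WZ25} proved recurrence of the
hierarchical VRJP below spectral dimension two. Huang, Wang, and Zeng
\cite{HWZ25} inverted the coarse-graining of \cite{DMR22}, and conjectured
recurrence for $w(l)=\overline W4^{-l}$ and every $\overline W>0$.

\subsection{The $\htwo$-model on general graphs}

\paragraph{Overview of the paper.}
Theorem \ref{thm:main} replaces \eqref{eq:old} by a condition which is
necessary and sufficient. It assumes no regularity of $w$, covers every
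pinning, and controls $u$ and $s$ jointly. Theorem \ref{thm:general} gives
bounds on arbitrary graphs under a smallness condition, and settles both points
left open in \cite{DMR24}. Corollary \ref{cor:vrjp} contains the consequences
for the VRJP, including the conjecture of \cite{HWZ25}.

Three steps appear to be new: a reduction of arbitrary pinning to pinning at
one point (Lemma \ref{le:compare}), and two closed inequalities for the largest
negative moment of $e^{u}$ (Lemmas \ref{le:rooted} and \ref{le:twins}(b)).
The idea of combining Ward identities with effective resistances is from
\cite{DSZ10}. The necessity of our condition and the recurrence statement are
short consequences of an inequality from \cite{Pou24}.

\paragraph{Definition of the model.}
We only need the real-valued marginal of the model. A \emph{network} $(V,W)$ is
a finite set $V$ with weights $W_{ij}=W_{ji}\ge0$, $W_{ii}=0$, such that the
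edges $\{i,j\}$ with $W_{ij}>0$ form a connected graph. For $u,s\in\R^V$, put
\[
B_{ij}:=\cosh(u_i-u_j)+\tfrac12(s_i-s_j)^2e^{u_i+u_j},\qquad
C_{ij}:=W_{ij}e^{u_i+u_j}.
\]
Let $L$ be the Laplacian matrix of the conductances $C$, and let $D(u)$ be its
determinant after deleting the row and the column of one vertex. By the matrix
tree theorem, $D(u)=\sum_T\prod_{\{i,j\}\in T}C_{ij}$, summed over spanning
trees. The $\htwo$-model with \emph{root} $r\in V$ is the probability measure
\[
P^r_W(du\,ds)=e^{-\sum_{\{i,j\}}W_{ij}(B_{ij}-1)}D(u)
\prod_{i\ne r}\frac{e^{-u_i}\,du_i\,ds_i}{2\pi},\qquad u_r=s_r=0;
\]
see \cite{DSZ10}. We write $E^r_W$ for its expectation and $\|\cdot\|_m$ for
$L^m$-norms. The density of $u$ is
\begin{equation}\label{eq:density}
e^{-\sum_{\{i,j\}}W_{ij}(\cosh(u_i-u_j)-1)}\sqrt{D(u)}
\prod_{i\ne r}\frac{e^{-u_i}}{\sqrt{2\pi}} .
\end{equation}
In particular, all exponential moments of $u$ are finite. Given $u$, the field
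$s$ is Gaussian.

The model $P^\Lambda_{W,h}$ with \emph{pinning} $h\in[0,\infty)^\Lambda$,
$h\neq0$, is the case $V=\Lambda\cup\{\rho\}$, $W_{i\rho}=h_i$, $r=\rho$.
We say that a network $(V',W')$ \emph{dominates} $(V,W)$ if $V\subseteq V'$
and $W'_{ij}\ge W_{ij}$ for all $i,j\in V$. Adding a pinning is one example.

\paragraph{Effective resistances.}
Let $R(p,q)$ and $R^u(p,q)$ be the effective resistances between $p$ and $q$
for the conductances $W$ and $C$, respectively. Let $\theta$ be the unit
current flow from $p$ to $q$ for $W$. Thomson's principle
\cite[Chapter 2]{LP16} gives
\begin{equation}\label{eq:thomson}
R^u(p,q)\le\sum_{\{i,j\}}\frac{\theta_{ij}^2}{W_{ij}}\,e^{-u_i-u_j},
\qquad \sum_{\{i,j\}}\frac{\theta_{ij}^2}{W_{ij}}=R(p,q),
\end{equation}
where the sums run over the edges of $(V,W)$. Since $\theta$ is also a flow in
any dominating network, \eqref{eq:thomson} remains true if $R^u$ is computed
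there.

\section{Hierarchical $\htwo$-model and results}

\subsection{Definition and tightness criterion}

Let $\Lambda_N=\{0,1\}^N$, with coordinates indexed by $0,\dots,N-1$. The
hierarchical distance $d(i,j)$ is the least $l\ge0$ such that $i_k=j_k$ for all
$k\ge l$. A \emph{block of level $l$} is a closed ball of radius $l$. It has
$2^l$ points, and for $l\ge1$ it consists of two \emph{sibling} blocks of level
$l-1$. Given $w:\N\to(0,\infty)$, we set $W_{ij}=w(d(i,j))$ for $i\ne j$, and
\begin{equation}\label{eq:RN}
b_{l,N}:=4^lw(l)+\sum_{k=l+1}^N2^{l+k-1}w(k),\qquad
R_N:=\frac4{b_{N,N}}+\sum_{l=1}^{N-1}\frac2{b_{l,N}} .
\end{equation}
We shall see in \eqref{eq:res} that $R_N=R(p,q)$ whenever $d(p,q)=N$.

\begin{theorem}[Tightness criterion]\label{thm:main}
For every $w:\N\to(0,\infty)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\sup_NR_N<\infty$.
\item[(ii)] With $h$ ranging over all uniform pinnings $\epsilon1$ and all
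one-point pinnings $\epsilon\delta_{i}$, $\epsilon>0$,
\[
\lim_{M\to\infty}\sup_N\sup_h\sup_{p,q\in\Lambda_N}
P^{\Lambda_N}_{W,h}(|u_p-u_q|\ge M)=0 .
\]
\item[(iii)] With $h$ ranging over all pinnings, one has for every $m\in\N$
\[
\sup_N\sup_h\sup_{p,q\in\Lambda_N}E^{\Lambda_N}_{W,h}[B_{pq}^m]<\infty .
\]
\end{enumerate}
Moreover, let $(V',W')$ be any network dominating $(\Lambda_N,W)$, with any
root $r$. For $p,q\in\Lambda_N$, $m\in\N$, and $M\ge0$,
\begin{align}
E^r_{W'}[e^{m(u_p-u_q)}]&\le e^{12m^2R_N},\label{eq:main1}\\
P^r_{W'}(|u_p-u_q|\ge M)&\le2\exp\Big(3R_N-\frac{M^2}{48R_N}\Big),
\label{eq:main2}\\
\|B_{pq}-1\|_m&\le 2mR_N\,e^{48mR_N}.\label{eq:main3}
\end{align}
\end{theorem}

Statement (ii) is the conclusion of \cite[Theorem 2.1]{DMR22}.

\begin{remark}[Comparison with \eqref{eq:old}]
Since $b_{l,N}\ge4^lw(l)$, we have
$R_N\le w(1)^{-1}+\frac12\sum_l\beta_l^{-1}$. Thus
\begin{equation}\label{eq:simple}
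\sum_{l=0}^\infty\beta_l^{-1}<\infty
\end{equation}
is sufficient. If $\limsup_l w(l+1)/w(l)<\frac12$, then $b_{l,N}$ is at most a
constant times $4^lw(l)$, and \eqref{eq:simple} is necessary as well. For
example, $\beta_l\asymp l(\log l)^a$ gives tightness exactly for $a>1$.

For irregular weights, \eqref{eq:simple} is not necessary. Let $4^lw(l)$ equal
$l^2$ for even $l$ and $1$ for odd $l$. Then $b_{l,N}\ge l^2/4$ for all $l<N$
and $b_{N,N}\ge1$. Hence (i) holds, although $\beta_l$ does not even tend to
infinity.
\end{remark}

\subsection{Arbitrary graphs}

Effective resistances also control the model without any hierarchical
structure, provided that they are small.

\begin{theorem}[Resistance bounds]\label{thm:general}
Let $(V,W)$ be a network and $\overline R:=\max_{p,q\in V}R(p,q)$. Let
$(V',W')$ dominate $(V,W)$, and let $r\in V'$ and $p,q\in V$.
\begin{enumerate}
\item[(a)] For real $m\ge2$ with $(2m-1)\overline R<1$,
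\[
E^r_{W'}[e^{m(u_p-u_q)}]\le\big(1-(2m-1)\overline R\big)^{-m/2}.
\]
\item[(b)] For $m\in\N$ with $7m\overline R<1$,
\[
E^r_{W'}[B_{pq}^m]\le(1-7m\overline R)^{-1}.
\]
\item[(c)] Conversely, for $p\ne q$, $\epsilon>0$, and $M\ge0$,
\[
P^V_{W,\epsilon\delta_p}(|u_p-u_q|\le M)\le e^{M/2}R(p,q)^{-1/2}.
\]
\end{enumerate}
\end{theorem}

By (a), any family of networks with $\sup\overline R<\frac13$ has tight
differences $u_p-u_q$, uniformly in the pinning. By (c), such tightness forces
$\sup\overline R<\infty$.

For cubes in $\Z^d$, $d\ge3$, with constant nearest-neighbor weight $\beta$,
one has $\overline R\le c_d/\beta$. So (b) gives $E[B_{pq}^m]\le2$ for
$m\le\beta/(14c_d)$, whereas the fluctuation bound in \cite[Theorem 1]{DSZ10}
covers $m\le\beta^{1/8}$. For small $\beta$, tightness fails by \cite{DS10}.
Hence a smallness condition is unavoidable on general graphs, in contrast to
Theorem \ref{thm:main}.

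The next corollary resolves the two points left open in \cite{DMR24}.

\begin{corollary}[Joint localization for all $\alpha>1$]\label{cor:alpha}
Assume \eqref{eq:power} with $\alpha>1$, and let
$\zeta(\alpha)=\sum_{l\ge1}l^{-\alpha}$. Let $(\Lambda_N,W')$ dominate
$(\Lambda_N,W)$, and let $h_i\ge\epsilon$ for all $i$. For
$p,q\in\Lambda_N\cup\{\rho\}$ and $m\in\N$ with $7m\zeta(\alpha)<\overline W$,
\[
E^{\Lambda_N}_{W',h}[B_{pq}^m]\le\big(1-7m\zeta(\alpha)/\overline W\big)^{-1}.
\]
\end{corollary}

\paragraph{The vertex-reinforced jump process.}
Consider a countably infinite connected weighted graph with
$W_i:=\sum_jW_{ij}<\infty$ for all $i$. Let $R(i,\infty)$ be the effective
resistance from $i$ to infinity. The VRJP starts at a vertex $o$ and jumps from
$i$ to $j$ at rate $W_{ij}(1+\text{time spent at $j$ so far})$. We call it
\emph{transient} if almost surely it visits every vertex finitely often, and
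\emph{recurrent} if almost surely it returns to $o$ infinitely often. The
infinite hierarchical lattice is $\Lambda_\infty=\bigcup_N\Lambda_N$, where
words are extended by zeros.

\begin{corollary}[Transience and recurrence]\label{cor:vrjp}\mbox{}
\begin{enumerate}
\item[(a)] If $\sup_iR(i,\infty)<\frac13$, then the VRJP is transient.
\item[(b)] On $\Lambda_\infty$, assume $\sum_k2^kw(k)<\infty$. The VRJP is
transient if $\sum_lb_{l,\infty}^{-1}<\infty$, and recurrent otherwise.
\end{enumerate}
\end{corollary}

By (a), the VRJP has a transient phase on every transient vertex-transitive
graph. Such a phase was known for $\Z^d$, $d\ge3$ \cite{ST15}, for non-amenable
graphs \cite{ACK14}, and for the long-range weights of \cite{DMR25}. The series
in (b) diverges for $w(l)=\overline W4^{-l}$, as conjectured in \cite{HWZ25}.
For locally finite graphs, \cite{Pou24} shows that recurrence of the electrical
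network implies recurrence of the VRJP. The recurrence in (b) is an adaptation
of that argument.

\section{Reduction to two vertices}

\subsection{Known properties of the model}

The first fact is read off from \eqref{eq:density}.

\begin{fact}[Change of root, removal of leaves]\label{fa:root}
For $p,r\in V$ and measurable $f\ge0$,
\begin{equation}\label{eq:reroot}
E^p_W[f(u)]=E^r_W\big[e^{u_p}f\big((u_i-u_p)_{i\in V}\big)\big].
\end{equation}
In particular, $E^r_W[e^{u_p}]=1$. If $k\ne r$ has only one neighbor $j$, then
$u_k-u_j$ is independent of $(u_i)_{i\ne k}$, and the latter field is
distributed as in the network with $k$ removed. Consequently, under
$P^V_{W,\epsilon\delta_p}$, the field $(u_i-u_p)_{i\in V}$ has the law of $u$
under $P^p_W$.
\end{fact}

For $\omega\in\R^V$, let $H=\diag(\omega)-W$. Let $\nu^W$ be the law of $H$ when
$\omega$ has a density proportional to
$1_{\{H>0\}}e^{-\frac12\sum_i\omega_i}(\det H)^{-1/2}$. Here $H>0$ means
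positive definite. In that case, all principal submatrices of $H$ have
inverses with non-negative entries, and $G:=H^{-1}$ has positive entries.

\begin{fact}[Schr\"odinger representation, \cite{STZ17}]\label{fa:stz}
Under $\nu^W$, for every $r\in V$, the vector $(G_{ri}/G_{rr})_{i\in V}$ has the
law of $(e^{u_i})_{i\in V}$ under $P^r_W$. Furthermore, $1/\omega_k$ has mean
$1/\sum_jW_{kj}$.
\end{fact}

\begin{fact}[Monotonicity, {\cite[Theorem 6]{Pou24}}]\label{fa:mono}
Let $W\le W'$ be the weights of two networks on $V$, and let
$f:(0,\infty)\to[0,\infty)$ be convex. Then
$E^p_{W'}[f(e^{u_q})]\le E^p_W[f(e^{u_q})]$ for all $p,q\in V$.
\end{fact}

\begin{fact}[Ward identity, \cite{DSZ10}, {\cite[Lemma 4.2]{DMR25}}]
\label{fa:ward}
For $p,q,r\in V$ and $m\in\N$,
\[
E^r_W[B_{pq}^m]=1+mE^r_W[B_{pq}^{m-1}Y_{pq}],\qquad
Y_{pq}:=e^{u_p+u_q}R^u(p,q).
\]
\end{fact}

\subsection{The law of one spin}

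Parts (a) and (c) of the next lemma are known from \cite{SZ19} and
\cite{Pou24}. We include the short proofs. Identity \eqref{eq:key} is the
starting point for Theorem \ref{thm:general}.

\begin{lemma}[Effective weight]\label{le:two}
Let $p\ne q$. Under $P^p_W$, set $\Gamma:=e^{-u_q}/R^u(p,q)$.
\begin{enumerate}
\item[(a)] Given $\Gamma$, the variable $u_q$ has the density
$g_\Gamma(t)=\sqrt{\Gamma/2\pi}\;e^{-t/2-\Gamma(\cosh t-1)}$.
\item[(b)] For all $m\in\R$,
\begin{align}
E^p_W[e^{(m+1)u_q}]&=E^p_W[e^{-mu_q}],\label{eq:sym}\\
E^p_W[e^{-mu_q}]&=E^p_W\big[e^{-(m-2)u_q}\big(1+(2m-1)R^u(p,q)\big)\big].
\label{eq:key}
\end{align}
\item[(c)] $E^p_W[\Gamma]\le1/R(p,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We realize $\phi_i:=e^{u_i}$ as $G_{pi}/G_{pp}$. For a partition $V=S\cup U$
with $p,q\in S$, let $\check H=H_{SS}-H_{SU}H_{UU}^{-1}H_{US}$ be the Schur
complement. Its off-diagonal entries $-\check W_{ij}$ depend only on
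$\omega_U$, and its diagonal is $\omega_S$ shifted by a function of $\omega_U$.
Moreover, $\det H=\det H_{UU}\det\check H$, and $H>0$ holds if and only if
$H_{UU}>0$ and $\check H>0$. Hence, given $\omega_U$, the matrix $\check H$ has
law $\nu^{\check W}$. Its inverse is $G_{SS}$.

(a) Take $S=\{p,q\}$. Fact \ref{fa:stz} for the two-vertex network shows that,
given $\omega_U$, the variable $u_q$ has the density $g_{\check W_{pq}}$. It
remains to see that $\check W_{pq}=\Gamma$. Since $H\phi$ vanishes off $p$, the
matrices $L$ and $\diag(\phi)H\diag(\phi)$ agree except in the entry $(p,p)$.
So the Schur complement of $L$ on $\{p,q\}$ has the off-diagonal entry
$-\phi_p\phi_q\check W_{pq}$. This entry is minus the effective conductance,
and $\phi_p=1$. Thus $1/R^u(p,q)=e^{u_q}\check W_{pq}$.

(b) The function $e^{t/2}g_\Gamma(t)$ is even, which gives \eqref{eq:sym}. The
derivative of $e^{-(m-1)t}g_\Gamma(t)$ has integral zero. Therefore
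\[
\frac\Gamma2\int\big(e^{-mt}-e^{-(m-2)t}\big)g_\Gamma(t)\,dt
=\Big(m-\frac12\Big)\int e^{-(m-1)t}g_\Gamma(t)\,dt .
\]
Divide by $\Gamma/2$, average over $\Gamma$, and use $e^{-u_q}/\Gamma=R^u(p,q)$.
This gives \eqref{eq:key}.

(c) We use induction on $|V|$; for $|V|=2$ there is equality. Otherwise, take
$U=\{k\}$ with $k\ne p,q$. Then $\check W_{ij}=W_{ij}+W_{ik}W_{kj}/\omega_k$
for $i\neq j$. Schur complements can be taken in stages, so $\Gamma$ is the
same for $H$ and $\check H$. By the induction hypothesis, the conditional mean
of $\Gamma$ given $\omega_k$ is at most the effective conductance of
$\check W$. Effective conductance is concave in the weights, being a minimum of
linear functions. By Fact \ref{fa:stz}, the mean of $\check W$ is the star-mesh
transform of $W$, which has effective conductance $1/R(p,q)$. Jensen's
inequality concludes the proof.
\end{proof}

For a two-vertex network with weight $\Gamma$, put $x_m=E^p_W[e^{-mu_q}]$. This
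sequence is log-convex with $x_{-1}=x_0=1$, and hence non-decreasing for
$m\ge-1$. By \eqref{eq:key},
$x_m=x_{m-2}+(2m-1)x_{m-1}/\Gamma\le e^{(2m-1)/\Gamma}x_{m-1}$ for $m\in\N$.
Thus
\begin{equation}\label{eq:edge}
E^p_W[e^{-mu_q}]\le e^{m^2/\Gamma}\qquad(|V|=2,\ m\in\N).
\end{equation}

\subsection{Arbitrary pinning and the field $s$}

\begin{lemma}[Comparison of pinnings]\label{le:compare}
Let $(V',W')$ dominate $(V,W)$. For $r\in V'$, $p,q\in V$, and $m\ge1$,
\[
E^r_{W'}[e^{m(u_p-u_q)}]\le E^p_W[e^{-mu_q}].
\]
\end{lemma}

\begin{proof}
Let $H$ have law $\nu^{W'}$. The quantity $G_{rq}-G_{rp}G_{pq}/G_{pp}$ vanishes
if $p\in\{r,q\}$. Otherwise, it is the $(r,q)$-entry of the inverse of $H$
restricted to $V'\setminus\{p\}$, and so it is non-negative. In both cases
\[
G_{rq}/G_{rp}\ge G_{pq}/G_{pp}.
\]
Applying Fact \ref{fa:stz} with the roots $r$ and $p$ yields
$E^r_{W'}[e^{m(u_p-u_q)}]\le E^p_{W'}[e^{-mu_q}]$.

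Now lower $W'$ to $W$ inside $V$. Among the other edges, keep only a forest
which joins each vertex of $V'\setminus V$ to $V$ by a unique path. By Fact
\ref{fa:mono} with $f(x)=x^{-m}$, this can only increase the last expectation.
The vertices of $V'\setminus V$ can then be removed one by one using Fact
\ref{fa:root}.
\end{proof}

\begin{lemma}[From $u$ to $B$]\label{le:B}
In the same setting, let $\Theta_n:=\max_{i,j\in V}\|e^{u_i-u_j}\|_n$, with all
norms taken under $P^r_{W'}$. Let $R(p,q)$ be the resistance in $(V,W)$. For
$m\in\N$,
\[
\|B_{pq}-1\|_m\le mR(p,q)\,\Theta_{2m}^2 .
\]
\end{lemma}

\begin{proof}
By Fact \ref{fa:ward} and linearity,
$E^r_{W'}[F(B_{pq})]=F(1)+E^r_{W'}[F'(B_{pq})Y_{pq}]$ for every polynomial $F$.
With $F(x)=(x-1)^m$, H\"older's inequality gives
$\|B_{pq}-1\|_m\le m\|Y_{pq}\|_m$. By \eqref{eq:thomson},
\[
Y_{pq}\le\sum_{\{i,j\}}\frac{\theta_{ij}^2}{W_{ij}}\,e^{u_p-u_i}e^{u_q-u_j}.
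\]
The Minkowski and Cauchy--Schwarz inequalities give
$\|Y_{pq}\|_m\le R(p,q)\Theta_{2m}^2$.
\end{proof}

\section{Bounds on arbitrary graphs}

Identity \eqref{eq:key} expresses a moment of order $m$ of $e^{-u_q}$ through
$e^{-(m-2)u_q}R^u(p,q)$. By \eqref{eq:thomson}, this product is again bounded by
an expression of degree $m$ in the variables $e^{-u_i}$. Taking the maximum
over all vertices therefore closes the estimate.

\begin{lemma}[Rooted bound]\label{le:rooted}
Let $p\in V$ and $\overline R_p:=\max_{q\in V}R(p,q)$. For real $m\ge2$ with
$(2m-1)\overline R_p<1$,
\[
\max_{q\in V}E^p_W[e^{-mu_q}]\le\big(1-(2m-1)\overline R_p\big)^{-m/2}.
\]
\end{lemma}

\begin{proof}
Set $A:=\max_{i\in V}\|e^{-u_i}\|_m^2$ under $P^p_W$. Then $1\le A<\infty$. By
the Cauchy--Schwarz inequality, $\|e^{-u_i-u_j}\|_{m/2}\le A$ for all $i,j$.
Since $m/2\ge1$, Minkowski's inequality and \eqref{eq:thomson} give
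\[
\|R^u(p,q)\|_{m/2}\le\overline R_pA .
\]
We apply H\"older's inequality to \eqref{eq:key}. For $q\ne p$, this yields
\[
E^p_W[e^{-mu_q}]\le\|e^{-u_q}\|_m^{m-2}\,\big\|1+(2m-1)R^u(p,q)\big\|_{m/2}
\le A^{m/2-1}\big(1+(2m-1)\overline R_pA\big).
\]
The final bound also holds for $q=p$, where the left-hand side is $1$. The
maximum of the left-hand side over $q$ is $A^{m/2}$. Hence
$A\le1+(2m-1)\overline R_pA$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (a) follows from Lemmas \ref{le:compare} and \ref{le:rooted}.

For (b), put $\xi:=\overline R/(1-(4m-1)\overline R)$. Part (a) with the
exponent $2m$ gives $\overline R\,\Theta_{2m}^2\le\xi$. By Lemma \ref{le:B},
$\|B_{pq}-1\|_k\le k\xi$ for $1\le k\le m$. Using $\binom mkk^k\le(em)^k$, we
obtain
\[
E^r_{W'}[B_{pq}^m]=\sum_{k=0}^m\binom mkE^r_{W'}[(B_{pq}-1)^k]
\le\sum_{k=0}^\infty(em\xi)^k\le\frac1{1-7m\overline R}.
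\]
The last step uses $1-em\xi\ge1-(4m-1+em)\overline R\ge1-7m\overline R>0$.

For (c), Fact \ref{fa:root} and Lemma \ref{le:two}(a) give
\[
P^V_{W,\epsilon\delta_p}(|u_p-u_q|\le M)\le P^p_W(u_q\ge-M)
\le E^p_W\Big[\sqrt{\Gamma/2\pi}\Big]\int_{-M}^\infty e^{-t/2}\,dt
\le e^{M/2}E^p_W[\Gamma]^{1/2}.
\]
The claim follows from Lemma \ref{le:two}(c).
\end{proof}

\section{Tightness}

For hierarchical weights, we remove the smallness condition by treating one
level at a time. Throughout this section, we write
\[
\mu_m(V,r):=\max_{i\in V}E^r_W[e^{-mu_i}],\qquad m\in\N .
\]
To \emph{merge} a set of vertices means to replace it by one vertex, adding the
weights of parallel edges and discarding loops.

\subsection{Splitting of one vertex}

Distinct vertices $a,a'$ are \emph{twins} if $W_{ak}=W_{a'k}$ for all
$k\notin\{a,a'\}$. Part (a) below is a version of the coarse-graining of
\cite{DMR22} and of the fine-graining of \cite{HWZ25}. We derive it directly in
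the form that we need.

\begin{lemma}[Twins]\label{le:twins}
Let $a,a'\in V\setminus\{r\}$ be twins. Let $(\hat V,\hat W)$ be obtained by
merging them into a vertex $c$. Define
\[
e^{u_c}:=\frac{e^{u_a}+e^{u_{a'}}}2,\qquad t:=\frac{u_a-u_{a'}}2,\qquad
K:=4W_{aa'}+\sum_{k\in\hat V}\hat W_{ck}e^{u_k-u_c}.
\]
\begin{enumerate}
\item[(a)] Under $P^r_W$, the field $(u_k)_{k\in\hat V}$ has the law given by
$P^r_{\hat W}$, and $\sqrt K\sinh t$ is a standard normal variable independent
of this field.
\item[(b)] With $b:=4W_{aa'}+\sum_k\hat W_{ck}$, one has
$\mu_m(V,r)\le e^{2m^2/b}\mu_m(\hat V,r)$ for all $m\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi_i=e^{u_i}$, $\gamma=W_{aa'}$, and $\eta=\sum_k\hat W_{ck}\phi_k>0$.
Then $K=4\gamma+\eta/\phi_c$ and
\begin{equation}\label{eq:split}
\phi_a=\frac{\phi_ce^{t}}{\cosh t},\qquad
\phi_{a'}=\frac{\phi_ce^{-t}}{\cosh t}.
\end{equation}

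(a) We compare the densities \eqref{eq:density} of the two networks. We have
$\frac12(\phi_a^{-1}+\phi_{a'}^{-1})=\phi_c^{-1}(1+\sinh^2t)$ and
$\cosh(2t)-1=2\sinh^2t$. So the sum in the exponent for $V$ exceeds the one for
$\hat V$ by $\frac12K\sinh^2t$.

Next we compare the determinants, deleting the row and the column of $r$. The
block of $L$ indexed by $\{a,a'\}$ is
\[
L_0=\begin{pmatrix}
\phi_a(\eta/2+\gamma\phi_{a'})&-\gamma\phi_a\phi_{a'}\\
-\gamma\phi_a\phi_{a'}&\phi_{a'}(\eta/2+\gamma\phi_a)
\end{pmatrix},\qquad
\det L_0=\eta\phi_c\cdot\frac{\phi_a\phi_{a'}K}4 .
\]
Put $v=(\phi_a,\phi_{a'})^{\mathsf T}$. Since
$L_0(1,1)^{\mathsf T}=\frac\eta2v$, we get
$v^{\mathsf T}L_0^{-1}v=4\phi_c/\eta$. For $k\notin\{a,a'\}$, the entries of
column $k$ of $L$ in the rows $a,a'$ form the vector
$-\frac12\hat W_{ck}\phi_kv$. Eliminating $a$ and $a'$ thus subtracts
$\hat W_{ck}\hat W_{cl}\phi_k\phi_l\phi_c/\eta$ from the entry $L_{kl}$.
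Eliminating $c$ from the Laplacian $\hat L$ of the merged network subtracts the
same amount, because $\hat L_{cc}=\eta\phi_c$. Furthermore, $L_{kl}=\hat L_{kl}$
for $k,l\notin\{a,a'\}$. It follows that $D=\hat D\,\phi_a\phi_{a'}K/4$.

Finally, $du_a\,du_{a'}=2\,du_c\,dt$ by \eqref{eq:split}. Altogether, the
density of $((u_k)_{k\in\hat V},t)$ is the density \eqref{eq:density} of the
merged network multiplied by
\[
e^{-\frac12K\sinh^2t}\cdot\frac{\sqrt{\phi_a\phi_{a'}K}}{2}\cdot
\frac{\phi_c}{\phi_a\phi_{a'}}\cdot\frac2{\sqrt{2\pi}}
=\frac{\sqrt K\cosh t}{\sqrt{2\pi}}\,e^{-\frac12K\sinh^2t}.
\]
As $K$ does not depend on $t$, this proves (a).

(b) By (a) and symmetry, it suffices to bound $E^r_W[\phi_a^{-m}]$. Let $Z$ be
standard normal. For $y\ge0$, define $t_y$ by $\sinh t_y=\sqrt y\,Z$, and set
\[
Q(y):=E[\cosh^m(t_y)\cosh(mt_y)]
=\sum_{0\le j\le m/2}\binom m{2j}E\big[(1+yZ^2)^{m-j}(yZ^2)^j\big].
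\]
Thus $Q(y)=\sum_{j=0}^mq_jy^j$ with all $q_j\ge0$. Since
$\cosh^mt\le\cosh(mt)$ and $|t|\le|\sinh t|$, we also have
\[
Q(y)\le E[\cosh(2m\sqrt y\,Z)]=e^{2m^2y}.
\]
By \eqref{eq:split} and (a), $E^r_W[\phi_a^{-m}]=E^r_{\hat W}[\phi_c^{-m}Q(1/K)]$.

Now $K\phi_c=b\bar\phi$, where
$\bar\phi:=b^{-1}(4\gamma\phi_c+\sum_k\hat W_{ck}\phi_k)$ is a convex
combination of the $\phi_k$, $k\in\hat V$, with deterministic coefficients. By
convexity of $x^{-m}$, we have
$E^r_{\hat W}[\bar\phi^{-m}]\le\mu_m(\hat V,r)$. For $0\le j\le m$, H\"older's
inequality yields
\[
E^r_{\hat W}[\phi_c^{-m}K^{-j}]
=b^{-j}E^r_{\hat W}[\phi_c^{-(m-j)}\bar\phi^{-j}]\le b^{-j}\mu_m(\hat V,r).
\]
Multiplying by $q_j$ and summing gives
$E^r_W[\phi_a^{-m}]\le Q(1/b)\mu_m(\hat V,r)$.
\end{proof}

\subsection{Splitting of a block}

\begin{lemma}[Hierarchical blocks]\label{le:block}
Let $I\subseteq V\setminus\{r\}$ be a copy of $\Lambda_n$ with its hierarchical
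weights. Assume that for each $k\notin I$, the weight $W_{ik}$ does not depend
on $i\in I$. Put $\epsilon:=\sum_{k\notin I}W_{ik}$, and let $\hat V$ be
obtained by merging $I$. Then, for $m\in\N$,
\[
\mu_m(V,r)\le\exp\Big(2m^2\sum_{l=1}^n\frac1{b_{l,n}+2^l\epsilon}\Big)
\mu_m(\hat V,r).
\]
\end{lemma}

\begin{proof}
For a partition $\cP$ of $I$ into blocks, let $V_\cP$ be obtained by merging
each member of $\cP$. Two sibling blocks of level $l-1$ which belong to $\cP$
are twins in $V_\cP$. Their parameter in Lemma \ref{le:twins}(b) is
\[
b=4\cdot4^{l-1}w(l)+2^l\Big(\epsilon+\sum_{k=l+1}^n2^{k-1}w(k)\Big)
=b_{l,n}+2^l\epsilon .
\]
Fix $q\in V$. Choose blocks $I_0\subset I_1\subset\dots\subset I_n=I$, where
$I_l$ has level $l$, and $I_0=\{q\}$ if $q\in I$. As in the effective model of
\cite{DMR22}, consider the partitions
\[
\cP_l:=\{I_l,\ I_{l+1}\setminus I_l,\ \dots,\ I_n\setminus I_{n-1}\},
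\qquad 0\le l\le n .
\]
The network $V_{\cP_0}$ arises from $V$ by repeatedly merging twins different
from $q$. By Lemma \ref{le:twins}(a), this does not change the law of $u_q$.
Hence $E^r_W[e^{-mu_q}]\le\mu_m(V_{\cP_0},r)$. The passage from $\cP_{l-1}$ to
$\cP_l$ merges a single pair of siblings of level $l-1$, and
$V_{\cP_n}=\hat V$. Applying Lemma \ref{le:twins}(b) $n$ times proves the
claim.
\end{proof}

\paragraph{Resistances.}
Consider the function which equals $1$ and $-1$ on the two halves of a block of
level $l\ge1$, and $0$ elsewhere. It is an eigenvector of the Laplacian of
$(\Lambda_N,W)$ with eigenvalue $2^{-l}b_{l,N}$, and its squared norm is $2^l$.
Together with the constant function, these vectors form an orthogonal basis.
Expanding in this basis gives
\begin{equation}\label{eq:res}
R(p,q)=\frac4{b_{d,N}}+\sum_{l=1}^{d-1}\frac2{b_{l,N}},\qquad d=d(p,q)\ge1 .
\end{equation}
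In particular, $R(p,q)\le2R_N$ for all $p,q$, and $R(p,q)=R_N$ if $d=N$. For the
network $\Lambda_N\cup\{\rho\}$ with uniform pinning $\epsilon$, the same
expansion gives
\begin{equation}\label{eq:respin}
R(i,\rho)=\frac1{2^N\epsilon}+\sum_{l=1}^N\frac1{b_{l,N}+2^l\epsilon}.
\end{equation}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $p\in\Lambda_N$. Let $I\ni p$ and $I'$ be the two blocks of level $N-1$.
Put
\[
\sigma:=\sum_{l=1}^{N-1}\frac1{b_{l,N}},\qquad
\tau:=\frac4{b_{N,N}}+\sigma,\qquad\text{so that }R_N=\sigma+\tau .
\]
Lemma \ref{le:block} will be applied to $I$ and to $I'$. In both cases
$n=N-1$ and $\epsilon=2^{N-1}w(N)$, so that $b_{l,n}+2^l\epsilon=b_{l,N}$. Let
$U=I\cup\{c\}$ be the network obtained by merging $I'$ into a vertex $c$.

\emph{Step 1: the network $U$ with root $c$.} Merging $I$ as well leaves a
single edge of weight $4^{N-1}w(N)=b_{N,N}/4$. Lemma \ref{le:block} and
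\eqref{eq:edge} give
\begin{equation}\label{eq:step1}
\mu_m(U,c)\le e^{2m^2\tau}\qquad\text{for all }m\in\N .
\end{equation}

\emph{Step 2: the network $U$ with root $p$.} For $i\in U$, formula
\eqref{eq:reroot}, H\"older's inequality, and \eqref{eq:sym} yield
\begin{align*}
E^p[e^{-mu_i}]=E^c[e^{(m+1)u_p-mu_i}]
&\le E^c[e^{(2m+1)u_p}]^{\frac{m+1}{2m+1}}\,
E^c[e^{-(2m+1)u_i}]^{\frac m{2m+1}}\\
&\le\mu_{2m}(U,c)^{\frac{m+1}{2m+1}}\,\mu_{2m+1}(U,c)^{\frac m{2m+1}} .
\end{align*}
By \eqref{eq:step1}, the logarithm of the right-hand side is at most
\[
2\tau\Big(4m^2\,\frac{m+1}{2m+1}+m(2m+1)\Big)
\le2\tau\Big(\frac83+3\Big)m^2\le12m^2\tau .
\]

\emph{Step 3: the network $\Lambda_N$ with root $p$.} Lemma \ref{le:block},
applied to $I'$, gives
\[
\mu_m(\Lambda_N,p)\le e^{2m^2\sigma}\mu_m(U,p)\le e^{12m^2R_N}.
\]
Together with Lemma \ref{le:compare}, this proves \eqref{eq:main1}.

\emph{Step 4: tails and moments of $B$.} By \eqref{eq:main1}, the probability
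in \eqref{eq:main2} is at most $2\exp(12m^2R_N-mM)$ for every integer $m\ge0$.
Choosing $m$ within distance $\frac12$ of $M/(24R_N)$ gives \eqref{eq:main2}.
Moreover, \eqref{eq:main1} shows that $\Theta_{2m}\le e^{24mR_N}$. Hence
\eqref{eq:main3} follows from Lemma \ref{le:B} and $R(p,q)\le2R_N$.

\emph{Step 5: the equivalences.} By \eqref{eq:main3}, (i) implies (iii). Since
$\cosh(u_p-u_q)\le B_{pq}$, (iii) implies (ii). Finally, assume (ii), and choose
$M$ such that all probabilities in (ii) are at most $\frac12$. We apply Theorem
\ref{thm:general}(c) to a pair with $d(p,q)=N$. This gives
$\frac12\le e^{M/2}R_N^{-1/2}$ for every $N$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alpha}]
Consider the network $\Lambda_N\cup\{\rho\}$ with weights $W$ and uniform
pinning $\epsilon$. By \eqref{eq:power} and \eqref{eq:respin},
\[
R(i,\rho)\le\frac1{4\overline W}+\frac{\zeta(\alpha)}{8\overline W}.
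\]
Effective resistance is a metric, so $\overline R\le\zeta(\alpha)/\overline W$.
The claim follows from Theorem \ref{thm:general}(b).
\end{proof}

\section{Application to the vertex-reinforced jump process}

\begin{proof}[Proof of Corollary \ref{cor:vrjp}]
Take an increasing sequence of finite sets containing $o$ which exhausts the
graph; in (b), take the sets $\Lambda_n$. Let $V_n$ be the network obtained by
merging the complement of the $n$-th set into a vertex $\partial$. Its
resistances $R(i,\partial)$ increase to $R(i,\infty)$.

Until it leaves the $n$-th set, the VRJP agrees with the VRJP on $V_n$. By
\cite[Theorem 2]{ST15}, the jump chain of the latter is a mixture of reversible
Markov chains with conductances $C_{ij}$, where $u$ is sampled from the model
on $V_n$ with root $o$. Put $C_x:=\sum_jC_{xj}$.

\emph{A sufficient condition for transience.} Suppose that
\begin{equation}\label{eq:A}
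A:=\sup_n\mu_2(V_n,\partial)<\infty .
\end{equation}
By \eqref{eq:key}, \eqref{eq:reroot}, and \eqref{eq:sym},
\[
1+3E^o[R^u(o,\partial)]=E^o[e^{-2u_\partial}]=E^\partial[e^{3u_o}]
=E^\partial[e^{-2u_o}]\le A .
\]
Let $X$ be the number of visits to a vertex $x$ before hitting $\partial$. Given
$u$, its mean is $C_x$ times the voltage at $x$ when a unit current flows from
$o$ to the grounded vertex $\partial$. This is at most $C_xR^u(o,\partial)$.
Since $E^o[e^{u_j}]=1$ for all $j$, the Cauchy--Schwarz inequality gives
$E^o[C_x^{1/2}]\le W_x^{1/2}$. By the Jensen and H\"older inequalities,
\[
E[X^{1/3}]\le E^o[C_x^{1/2}]^{2/3}\,E^o[R^u(o,\partial)]^{1/3}
\le(W_xA)^{1/3}.
\]
Letting $n\to\infty$, monotone convergence shows that the VRJP is transient.

\emph{Part (a).} Condition \eqref{eq:A} follows from Lemma \ref{le:rooted} with
$p=\partial$ and $m=2$.

\emph{Part (b).} Here $V_n$ is $\Lambda_n$ with the uniform pinning
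$\epsilon_n=\sum_{k>n}2^{k-1}w(k)$. One checks that
$b_{l,n}+2^l\epsilon_n=b_{l,\infty}$ and $b_{n+1,\infty}\le2^{n+2}\epsilon_n$.
Hence \eqref{eq:respin} gives
\[
\sum_{l=1}^n\frac1{b_{l,\infty}}\le R(o,\partial)
\le4\sum_{l=1}^{n+1}\frac1{b_{l,\infty}} .
\]
Lemma \ref{le:block} and \eqref{eq:edge} yield
$\mu_2(V_n,\partial)\le e^{8R(o,\partial)}$. If the series converges, this
proves \eqref{eq:A}.

If the series diverges, then $R(o,\partial)\to\infty$. Given $u$, the
probability of hitting $\partial$ before returning to $o$ is
$\pi=1/(C_oR^u(o,\partial))$. Lemma \ref{le:two}(a),(c) gives
\[
E^o[1/R^u(o,\partial)]=E^o[e^{u_\partial}\Gamma]=E^o[\Gamma]\le1/R(o,\partial).
\]
Fix a vertex $j\ne o$, and let $n$ be so large that $j\in\Lambda_n$. Then
$C_o\ge W_{oj}e^{u_j}$. Comparing with the single edge $\{o,j\}$ by Lemma
\ref{le:compare} and using \eqref{eq:edge}, we get
$E^o[1/C_o]\le W_{oj}^{-1}e^{1/W_{oj}}$. Therefore
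\[
E^o[\pi]\le E^o[\pi^{1/2}]
\le\big(E^o[1/C_o]\,E^o[1/R^u(o,\partial)]\big)^{1/2}\longrightarrow0 .
\]
For every $k$, the probability of fewer than $k$ returns to $o$ before leaving
$\Lambda_n$ is at most $kE^o[\pi]$. Hence the VRJP is recurrent.
\end{proof}

\end{document}
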